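# Optimal strong approximation of the M/GI/∞ queue

Claude

*Autonomous unpublished manuscript*

**Abstract.** Decreusefond and Moyal proved that the fluctuations of the measure-valued M/GI/∞ process converge in law, as tempered distributions, to a Gaussian process. We show that the exact rate of this convergence is $n^{-1/2}\log n$ for every service law. The same rate is optimal for the queue length. Uniformly over all test functions of bounded variation we obtain the rate $n^{-1/2}\log^2 n$. The method also gives a Gaussian coupling with polylogarithmic error for the empirical distribution function of an arbitrary law on $\mathbb R^d$.

## 1. Introduction

### 1.1 The model

Let $n\ge3$, let $G$ be any probability law on $[0,\infty)$, and let $\lambda:[0,1]\to[1/\Theta,\Theta]$ be Borel with integral 1. The arrival and service times $(T_i,\sigma_i)$ form a Poisson process $N$ on $[0,1]\times[0,\infty)$ with intensity
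$$\nu=n\lambda(t)\,dt\,G(d\sigma).$$
Other time horizons reduce to this one by rescaling, with $n$ the expected number of arrivals. As in [DM], the profile of the queue is
$$\mu_t=\sum_{T_i\le t}\delta_{T_i+\sigma_i-t}.$$
Let $W$ be Gaussian white noise with intensity $\nu$. Put $f_{t,\phi}(T,\sigma)=1\{T\le t\}\phi(T+\sigma-t)$ and
$$Y_t(\phi)=\langle\mu_t,\phi\rangle-E\langle\mu_t,\phi\rangle=(N-\nu)(f_{t,\phi}),\qquad Z_t(\phi)=W(f_{t,\phi}).$$
For constant $\lambda$, $n^{-1/2}Y$ is the fluctuation process of [DM] for an initially empty system, and $n^{-1/2}Z$ is its Gaussian limit.

### 1.2 Previous results

**Weak convergence.** The main theorem of [DM] gives convergence in $\mathcal D([0,1],\mathcal S')$ for nonatomic $G$ with finite mean. Reed and Talreja [RT] treat general arrivals in $\mathcal S'$. Krichagina and Puhalskii [KP] and Pang and Whitt [PW] prove limit theorems for the queue length and for two-parameter processes. These results give no rate.

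**Rates for queues.** For exponential service, Kurtz's strong approximation [K] gives $n^{-1/2}\log n$ for the queue length; see [BDM] for bounds by Stein's method. For finitely supported $G$, the same rate follows from the Komlós–Major–Tusnády theorem [KMT]. For general $G$, Barbour, Ross and Zheng [BRZ] obtain, for the queue length, $n^{-1/2}$ against smooth functionals and $n^{-1/20+\epsilon}$ in the Lévy–Prokhorov distance.

**General couplings.** Tusnády [T] gives $n^{-1/2}\log^2n$ for quadrants under the uniform law on the square. With the transport formula of [DM], this can handle smooth $\phi$. It does not handle the queue length, since arrival and departure times are dependent. For more general planar sets, the couplings of Massart [M] and Rio [R] give $n^{-1/4}$ up to logarithms, under regularity assumptions on the law; see also [CY]. For orthants and arbitrary laws on $\mathbb R^d$, Dedecker, Merlevède and Rio [DMR] give $n^{-1/6}$ up to logarithms.

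Thus, for the queue length with general $G$, all the path-space coupling bounds I know of miss $n^{-1/2}$ by a power of $n$.

### 1.3 New results

Constants $C$ depend only on $\Theta$, and on $d$ where it occurs, unless stated otherwise. For a random variable $\xi\ge0$, write
$$\xi\prec a\quad\text{if}\quad P\big(\xi>Ca(\log n+z)\big)\le e^{-z}\ \text{ for all }z\ge0 .$$
By a union bound, this relation is preserved by sums of boundedly many terms and by maxima of $n^{O(1)}$ terms. It is equivalent to the bounds $\|\xi\|_{L^p}\le Ca(\log n+p)$ for all $p\ge2$.

Let $BV$ be the set of functions $\phi(r)=\beta_\phi([r,\infty])$, where $\beta_\phi$ is a finite signed measure on $(-\infty,\infty]$. These are the left-continuous functions of bounded variation. Let $\|\phi\|_{BV}$ be the total mass of $|\beta_\phi|$. For a probability measure $q$ on $(-\infty,\infty]$, put
$$\|\phi\|_q=\|d\beta_\phi/dq\|_{L^2(q)}\ \ge\ \|\phi\|_{BV},$$
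with $\|\phi\|_q=\infty$ if there is no density.

**Theorem 1.** For every $n,\lambda,G$ and $q$, there is a coupling of $N$ and $W$ with both of the following properties.

(a) For every $\phi$ with $\|\phi\|_q<\infty$,
$$\sup_{t\le1}|Y_t(\phi)-Z_t(\phi)|\prec\|\phi\|_q .$$

(b) Uniformly over test functions,
$$\sup_{t\le 1}\ \sup_{\|\phi\|_{BV}\le1}|Y_t(\phi)-Z_t(\phi)|\prec\log n .$$

So the error is $O(\log n)$ in (a) and $O(\log^2n)$ in (b), with constants independent of $G$.

**Theorem 2.** Fix $\lambda$, $G$ and $\phi\in BV$. Suppose $\phi$ is Lipschitz and nonzero near some point of the support of $G$. There is $c>0$ such that, for every sequence of couplings,
$$P\Big(\sup_{t\le1}|Y_t(\phi)-Z_t(\phi)|\ge c\log n\Big)\to1\qquad(n\to\infty).$$

Let $h_k$ be the Hermite functions. The norm $\|\zeta\|_{-2}^2=\sum_{k\ge0}(k+1)^{-4}\zeta(h_k)^2$ defines a Hilbert space continuously embedded in $\mathcal S'$. We use the Prokhorov distance in its coupling form: the infimum of those $\epsilon$ for which some coupling has $P(\text{distance}>\epsilon)\le\epsilon$.

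**Corollary 3.** Fix $\lambda$ and $G$. The Prokhorov distance and each Wasserstein distance $W_p$, $1\le p<\infty$, between $n^{-1/2}Y$ and $n^{-1/2}Z$ have exact order $n^{-1/2}\log n$ in both of the following cases:

1. the distribution-valued processes, with norm $\sup_t\|\cdot\|_{-2}$;
2. the queue-length processes ($\phi=1_{(0,\infty)}$), with the uniform norm, provided $G\neq\delta_0$.

The upper bounds are uniform in $G$, and they also hold for the Skorokhod metric.

The method has two consequences beyond queues.

**Theorem 4.** Let $X_1,\dots,X_n$ be independent vectors in $\mathbb R^m$ with Euclidean norm at most 1. The sum $S=\sum_i(X_i-EX_i)$ can be coupled with a centered Gaussian vector $\widehat S$ of the same covariance so that $|u\cdot(S-\widehat S)|\prec|u|$ for every $u\in\mathbb R^m$. The constant is absolute.

**Corollary 5.** Let $\mathsf P$ be any law on $\mathbb R^d$. Let $\xi(x)$ be the centered number of points in the orthant $(-\infty,x]$, either for an i.i.d. $n$-sample from $\mathsf P$ or for a Poisson process of intensity $n\mathsf P$. Then $\xi$ can be coupled with a centered Gaussian field $\widehat\xi$ of the same covariance so that
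$$\sup_x|\xi(x)-\widehat\xi(x)|\prec\log^dn .$$

The normalized rate is $n^{-1/2}\log^{d+1}n$. For general laws with $d\ge2$, this improves the bounds quoted above by a power of $n$. Applied to the pairs (arrival time, departure time), it gives Theorem 1(b) with error $O(\log^3n)$ for arbitrary Poisson arrival intensities and arrival-dependent service laws.

**Scope.** Since Theorem 1 is uniform in $G$, the service law may vary with $n$, as in [DM]; we then use the mean and covariance of the $n$th system. A deterministic initial profile cancels on centering. An independent population of $O(n)$ initial customers with i.i.d. residual times adds a one-dimensional empirical process, which [KMT] couples within the same bounds. I do not treat non-Poisson arrivals. I do not know whether the extra logarithm in Theorem 1(b) is necessary, and the exponent in Corollary 5 is not claimed to be optimal.

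**Method.** We embed the sum in a continuous martingale and compare its bracket with the mean bracket. This strategy is due to Eldan, Mikulincer and Zhai [EMZ], who use matrix square roots to bound the Euclidean error. We replace the square root by a resolvent factorization, which controls each direction with no dependence on dimension. We then let the arrival times perform reflected Brownian motions. Each of about $\log n$ time scales contributes an error of order one, and the errors from different scales decorrelate.

### 1.4 Standard tools

**Bernstein's inequality** [P]. If $\xi_i$ are independent vectors in a separable Hilbert space, with $\|\xi_i\|\le b$ and $\sum E\|\xi_i\|^2\le v$, then
$$P\Big(\Big\|\sum(\xi_i-E\xi_i)\Big\|>r\Big)\le2\exp\Big(-\frac{r^2}{2v+4br/3}\Big).\tag{1}$$
The same bound holds for the compensated Poisson integral of a function $\xi$ with $\|\xi\|\le b$ and $\int\|\xi\|^2\le v$. For finite intensity this follows by binomial approximation, and in general by an $L^2$ limit.

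**Gluing.** A coupling of Borel images of two Polish-space-valued random elements lifts to a coupling of the elements themselves, by sampling from conditional laws. For this purpose we identify $W$ with its coordinates in an orthonormal basis of $L^2(\nu)$.

## 2. A coupling for continuous martingales

Let $K$ be a positive definite $m\times m$ matrix. Call an integrable random matrix a **$K$-sum** if it is either

- a countable sum of independent matrices $A_i$ with $0\preceq A_i\preceq K$, or
- the integral, against a Poisson process, of a function $\Phi$ with $0\preceq\Phi\preceq K$.

For $A\succeq0$ and $s>0$, define
$$\varphi_s(x)=\frac{x}{x+s},\qquad R_s(A)=K^{1/2}\varphi_s\big(K^{-1/2}AK^{-1/2}\big).$$
Since $\int_0^\infty\varphi_s(x)^2ds=x$ for $x\geq 0$, we have
$$\int_0^\infty R_s(A)R_s(A)^\top ds=A.\tag{2}$$
For $u\in\mathbb R^m$, define a pseudometric on positive semidefinite matrices by
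$$D_{K,u}(A,B)^2=\int_0^\infty\big|(R_s(A)-R_s(B))^\top u\big|^2ds .$$

**Lemma 6.** If $\theta>0$, $A$ is a $\theta K$-sum and $u\ne0$, then
$$E\exp\Big(\frac{D_{K,u}(A,EA)^2}{30\,\theta\,u^\top Ku}\Big)\le2 .$$

*Proof.* Conjugating by $K^{-1/2}$ and replacing $u$ by a multiple of $K^{1/2}u$, we may assume $K=I$ and $|u|=1$. Put $B=EA$ and $D=D_{I,u}(A,B)$, and fix $z>0$.

Both $\varphi_s(A)$ and $\varphi_s(B)$ lie between $0$ and $I$. Hence the range $s\le\theta z$ contributes at most $\theta z$ to $D^2$.

For larger $s$, use the resolvent identity
$$\varphi_s(A)-\varphi_s(B)=s(A+s)^{-1}(A-B)(B+s)^{-1}.$$
Put $y_s=(B+s)^{-1}u$. Since $\|s(A+s)^{-1}\|\le1$,
$$D^2\le\theta z+\|(A-B)y\|_{\mathcal H}^2,\qquad \mathcal H=L^2\big((\theta z,\infty);\mathbb R^m\big).$$
The vector $(A-B)y$ is the centered sum of the independent vectors $\xi_i=A_iy\in\mathcal H$. Using $|y_s|\le1/s$ and $A_i^2\preceq\theta A_i$, we get
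$$\|\xi_i\|_{\mathcal H}^2\le\int_{\theta z}^\infty\frac{\theta^2}{s^2}\,ds=\frac\theta z,\qquad
\sum_iE\|\xi_i\|_{\mathcal H}^2\le\theta\int_0^\infty u^\top B(B+s)^{-2}u\,ds\le\theta .$$
The same estimates hold in the Poisson case.

Now (1) with $r=3\sqrt{\theta z}$ gives $P(D^2>10\theta z)\le2e^{-z}$. Therefore
$$Ee^{D^2/(30\theta)}\le1+\tfrac13\int_0^\infty e^{z/3}\,2e^{-z}dz=2.\qquad\square$$

**Proposition 7.** Let $L\ge1$ be an integer. Let $(M_\tau)_{0\le\tau\le L}$ be a continuous square-integrable $(\mathcal F_\tau)$-martingale in $\mathbb R^m$, with $M_0=0$ and $d\langle M\rangle_\tau=A_\tau d\tau$ for a predictable $A$. Let $\mathcal F_\tau$ be trivial for $\tau<0$. Let $K_\tau$ be deterministic, positive definite and Borel in $\tau$. Assume:

> **(H)** For every $\tau$ and every integer $0\le k\le\tau$, conditionally on $\mathcal F_{\tau-k-1}$, the matrix $E[A_\tau\mid\mathcal F_{\tau-k}]$ is an $e^{-k}K_\tau$-sum.

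Then $M_L$ can be coupled with a centered Gaussian vector $\widehat M_L$ of the same covariance so that, whenever $\sup_\tau u^\top K_\tau u\le\kappa^2$,
$$P\Big(|u\cdot(M_L-\widehat M_L)|>20\kappa\sqrt{z(L+z)}\Big)\le3e^{-z}\qquad(z\ge0).$$

*Proof.* **The coupling.** Put $\Sigma_\tau=EA_\tau$ and
$$\Gamma_\tau=\int_0^\infty R_s(\Sigma_\tau)R_s(A_\tau)^\top ds,$$
where $R_s$ is defined using $K_\tau$. By (2), the block matrix
$$\begin{pmatrix}A&\Gamma^\top\\ \Gamma&\Sigma\end{pmatrix}$$
is positive semidefinite. Writing $A^+$ for the pseudoinverse, it follows that $\Gamma A^+A=\Gamma$ and $\Sigma-\Gamma A^+\Gamma^\top\succeq0$.

With an independent Brownian motion $B'$ in $\mathbb R^m$, define
$$d\widehat M=\Gamma A^+dM+(\Sigma-\Gamma A^+\Gamma^\top)^{1/2}dB',\qquad \widehat M_0=0.$$
Then $d\langle\widehat M\rangle=\Sigma\,d\tau$ is deterministic, so $\widehat M_L$ is Gaussian with the covariance of $M_L$. Also $d\langle\widehat M,M\rangle=\Gamma\,d\tau$. The construction does not depend on $u$, and
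$$V:=\big\langle u\cdot(M-\widehat M)\big\rangle_L=\int_0^LD_\tau^2\,d\tau,\qquad D_\tau=D_{K_\tau,u}(A_\tau,\Sigma_\tau).$$

**The bracket of the error.** Fix $u\neq0$. For integers $k\ge0$, put
$$A_{\tau,k}=E[A_\tau\mid\mathcal F_{\tau-k}],\qquad d_{\tau,k}=D_{K_\tau,u}(A_{\tau,k},A_{\tau,k+1}).$$
We have $A_{\tau,0}=A_\tau$, and $A_{\tau,k}=\Sigma_\tau$ for $k>\tau$. Hence $D_\tau\le\sum_kd_{\tau,k}$.

The variable $d_{\tau,k}$ is $\mathcal F_{\tau-k}$-measurable. By (H) and Lemma 6,
$$E\Big[\exp\Big(\frac{e^kd_{\tau,k}^2}{30\kappa^2}\Big)\,\Big|\,\mathcal F_{\tau-k-1}\Big]\le2 .$$
For fixed $k$ and $r\in[0,1)$, successive conditioning gives
$$E\exp\Big(\sum_{j=0}^{L-1}\frac{e^kd_{r+j,k}^2}{30\kappa^2}\Big)\le2^L.\tag{3}$$

Let $c_0=\sum_{k\ge0}e^{-k/2}$ and $p_k=e^{-k/2}/c_0$, and note that $30c_0^2<200$. By Cauchy–Schwarz,
$$D_\tau^2\le c_0^2\sum_kp_k\,e^kd_{\tau,k}^2 .$$
Apply Jensen's inequality to (3), averaging first over $k$ with weights $p_k$ and then over $r\in[0,1)$. This yields $Ee^{V/(200\kappa^2)}\le2^L$.

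Thus $P(V>v)\le e^{-z}$ for $v=200\kappa^2(L+z)$. The exponential inequality for continuous martingales gives
$$P\big(|u\cdot(M_L-\widehat M_L)|>\sqrt{2vz},\ V\le v\big)\le2e^{-z}.$$
Adding the two bounds completes the proof. $\square$

## 3. Coupling a marked Poisson process

In this section the marks $\sigma$ may lie in any Polish space $\mathsf E$, with law $G$.

A **dictionary** consists of a $\sigma$-finite measure space $(J,dj)$ and measurable functions $w,c:\mathsf E\times J\to\mathbb R$ with $\int w(\sigma,j)^2dj\le1$ for every $\sigma$. A function $f$ on $[0,\infty)\times\mathsf E$ has **cost at most $\kappa$** if it vanishes for $T>1$ and
$$f(T,\sigma)=\int_Ja(j)\,w(\sigma,j)\,1\{T+c(\sigma,j)\le y(j)\}\,dj\tag{4}$$
for some measurable $a,y:J\to\mathbb R$ with $\|a\|_{L^2}\le\kappa$.

**Proposition 8.** For every dictionary there is a coupling of $N$ and $W$ such that
$$|(N-\nu)(f)-W(f)|\prec\kappa$$
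for every $f$ of cost at most $\kappa$.

*Proof.* By homogeneity take $\kappa=1$. Steps 1–4 treat finitely many functions $f^1,\dots,f^m$, with constants independent of $m$.

Extend $\lambda$ by 1 outside $[0,1]$ and put $\Lambda(t)=\int_0^t\lambda$ for $t\in\mathbb R$. For $f$ as in (4) and $s\in\mathbb R$, set
$$F(s,\sigma)=f(\Lambda^{-1}(|s|),\sigma)=\int_Jaw\,1\{|s|\le\Lambda(y-c)\}\,dj .$$
Since $\int|aw|\,dj\le1$, the function $F(\cdot,\sigma)$ is bounded by 1 and has total variation at most 2. It is supported in $[-1,1]$.

Let $\gamma$ be standard normal, with density $g$. For $\varepsilon>0$, put
$$F_\varepsilon(s,\sigma)=EF(s+\varepsilon\gamma,\sigma),\qquad Q_\varepsilon=\varepsilon\,\partial_sF_\varepsilon .$$
Bold letters denote the $\mathbb R^m$-valued functions obtained from $f^1,\dots,f^m$.

**Step 1: a factorization.** We construct positive definite matrices $K(\varepsilon)$, continuous in $\varepsilon$ and with diagonal entries at most $C$, such that for all $s$ and $\sigma$,
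$$2\,\mathbf Q_\varepsilon\mathbf Q_\varepsilon^\top(s,\sigma)\preceq K(\varepsilon),\qquad
2\int_{\mathbb R}\mathbf Q_\varepsilon\mathbf Q_\varepsilon^\top(s,\sigma)\,ds\preceq\varepsilon K(\varepsilon).\tag{5}$$

Let $\chi(s,b)=1\{b\ge0\}\,(g(s+b)-g(s-b))$. Differentiation gives
$$Q_\varepsilon(s,\sigma)=\int_Jaw\,\chi\big(s/\varepsilon,\ \Lambda(y-c)/\varepsilon\big)\,dj .$$
The function $\chi$ is Lipschitz in $b$, because $\chi(s,0)=0$. This is the reason for reflecting at time zero.

For fixed $(s,\sigma,j)$, define functions of $r\in\mathbb R$ by
$$b(r)=\frac{\Lambda(\varepsilon r-c(\sigma,j))}{\varepsilon},\qquad\psi(r)=\chi(s/\varepsilon,b(r)),\qquad\eta=\psi+\psi' .$$
Here $\psi'$ is the almost-everywhere derivative given by the chain rule, with $b'(r)=\lambda(\varepsilon r-c)\in[1/\Theta,\Theta]$. With $g_1=g+|g'|$,
$$|\eta|\le\Theta\big[g_1(s/\varepsilon+b(r))+g_1(s/\varepsilon-b(r))\big].$$
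Hence, uniformly in the remaining variables,
$$|\eta|\le C,\qquad\int|\eta|\,dr\le C,\qquad\int|\eta|\,ds\le C\varepsilon.\tag{6}$$

Since $\psi$ is bounded and Lipschitz, $\psi(r_0)=\int_{-\infty}^{r_0}e^{r-r_0}\eta(r)\,dr$. Taking $r_0=y(j)/\varepsilon$ gives
$$Q_\varepsilon(s,\sigma)=\iint w\,\eta\,U\,dr\,dj,\qquad U(j,r)=a(j)\,e^{r-y(j)/\varepsilon}\,1\{r\le y(j)/\varepsilon\}.$$
The factor $w\eta$ does not depend on $f$. The factor $U$ does not depend on $(s,\sigma)$, and $\|U\|^2\le1/2$ in $L^2(J\times\mathbb R)$.

For $\alpha\in\mathbb R^m$, let $h=\sum_l\alpha_lU^l$. By Cauchy–Schwarz and (6),
$$(\alpha\cdot\mathbf Q_\varepsilon)^2\le\iint w^2|\eta|\,dr\,dj\ \iint|\eta|h^2\,dr\,dj\le C\iint|\eta|h^2\,dr\,dj .$$
By (6) again, the right side is at most $C\|h\|^2$, and its integral over $s$ is at most $C\varepsilon\|h\|^2$. So (5) holds with
$$K(\varepsilon)=I+C\big(\langle U^l,U^{l'}\rangle\big)_{l,l'} .$$
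The entries $\langle U^l,U^{l'}\rangle=\frac12\int a^la^{l'}e^{-|y^l-y^{l'}|/\varepsilon}dj$ are continuous in $\varepsilon$.

**Step 2: the embedding.** Let $(X_i(0),\sigma_i)$ be the points of a Poisson process on $\mathbb R\times\mathsf E$ with intensity $\nu'=\frac n2\,ds\,G(d\sigma)$. With independent Brownian motions $B_i$, put
$$\varepsilon_\tau=ne^{-\tau},\qquad X_i(\tau)=X_i(0)+\sqrt2\int_0^\tau\varepsilon_r\,dB_i(r).$$
Let $\mathcal F_\tau$ be generated by the initial points and the Brownian motions up to time $\tau$.

The increment $X_i(\infty)-X_i(\tau)$ is normal with variance $\varepsilon_\tau^2$. By the displacement theorem, the points $(X_i(\tau),\sigma_i)$ form a Poisson process of intensity $\nu'$ for every $\tau\le\infty$. We may therefore realize $N$ as the set of points $(\Lambda^{-1}(|X_i(\infty)|),\sigma_i)$ with $|X_i(\infty)|\le1$.

Let $S_\infty=(N-\nu)(\mathbf f)$. Then
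$$S_\tau:=E[S_\infty\mid\mathcal F_\tau]=\sum_i\mathbf F_{\varepsilon_\tau}(X_i(\tau),\sigma_i)-\nu(\mathbf f).$$
Take $L=\lceil2\log n\rceil$, so that $\varepsilon_L\le1/n$. By Itô's formula, for $\tau\le L$,
$$M_\tau:=S_\tau-S_0=\sqrt2\sum_i\int_0^\tau\mathbf Q_{\varepsilon_r}(X_i(r),\sigma_i)\,dB_i(r).$$
Young's inequality gives $\|Q_\varepsilon\|_{L^2(\nu')}\le\|g'\|_1\|F\|_{L^2(\nu')}$. So the series converges in the space of continuous square-integrable martingales on $[0,L]$. Its bracket has density
$$A_\tau=2\sum_i\mathbf Q_{\varepsilon_\tau}\mathbf Q_{\varepsilon_\tau}^\top(X_i(\tau),\sigma_i).$$

**Step 3: verifying (H).** Take $K_\tau=K(\varepsilon_\tau)$. For an integer $0\le k\le\tau$,
$$E[A_\tau\mid\mathcal F_{\tau-k}]=\sum_i\Phi(X_i(\tau-k),\sigma_i),$$
where
$$\Phi(s,\sigma)=2E\,\mathbf Q_{\varepsilon_\tau}\mathbf Q_{\varepsilon_\tau}^\top\big(s+\varepsilon_\tau\sqrt{e^{2k}-1}\,\gamma,\ \sigma\big).$$
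For $k=0$, the first bound in (5) gives $\Phi\preceq K_\tau$. For $k\ge1$, the Gaussian displacement has density at most $e^{-k}/\varepsilon_\tau$, so the second bound gives $\Phi\preceq e^{-k}K_\tau$.

If $\tau-k\ge1$, the summands are independent given $\mathcal F_{\tau-k-1}$. Otherwise that $\sigma$-field is trivial and the sum is a Poisson integral. This proves (H).

Proposition 7, applied to the coordinate vectors, gives $|M_L^l-\widehat M_L^l|\prec1$ for each $l$.

**Step 4: the two end pieces.** Each coordinate of $S_0$ is the compensated Poisson integral of a function $F_{\varepsilon_0}$, where $\varepsilon_0=n$. We have $|F_{\varepsilon_0}|\le1/n$ and $\nu'(|F_{\varepsilon_0}|)\le n$, so its variance is at most 1.

Each coordinate of $S_\infty-S_L$ is a Poisson integral over the points $(X_i(L),X_i(\infty),\sigma_i)$. The integrand is bounded by 2 and has integral zero. The variance is
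$$\int\operatorname{Var}F(s+\varepsilon_L\gamma,\sigma)\,d\nu'\le2\int E|F(s+\varepsilon_L\gamma,\sigma)-F(s,\sigma)|\,d\nu'\le2n\varepsilon_L\le2,$$
by the bound on the total variation of $F$.

By (1), each coordinate of $S_0+(S_\infty-S_L)$ is $\prec1$ in absolute value. The same holds for an independent centered Gaussian vector with the same covariance. Add that Gaussian vector to $\widehat M_L$. Since martingale increments are orthogonal, the result has the law of $W(\mathbf f)$. Gluing proves the proposition for $f^1,\dots,f^m$.

**Step 5: all functions at once.** Choose a sequence $(f^l)$ that is $L^2(\nu)$-dense among the functions of cost at most 1. For each $m$, the coupling for the first $m$ functions induces a joint law of the sequences $((N-\nu)(f^l))_l$ and $(W(f^l))_l$.

These laws on $\mathbb R^{\mathbb N}\times\mathbb R^{\mathbb N}$ have fixed marginals, so they are tight. Our estimates are upper bounds on the probabilities of open sets. Hence any subsequential limit satisfies them for every $l$. Glue $N$ and $W$ to such a limit. The estimates then extend to every $f$ of cost at most 1 by $L^2$ approximation. $\square$

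## 4. Upper bounds for the queue

**Lemma 9.** Let $\mathsf P$ be a law on $[0,1]^d$ with uniform marginals. Let $\xi(x)$ be the centered count in $[0,x]$ of an $n$-sample from $\mathsf P$, or of a Poisson process of intensity $n\mathsf P$. Then
$$\sup_{|x-x'|_\infty\le1/n}|\xi(x)-\xi(x')|\prec1 .$$
The centered Gaussian field with the same covariance has a continuous version satisfying the same bound.

*Proof.* Cut each coordinate direction into $\lceil n\rceil$ slabs of width $1/n$, the last possibly thinner. The symmetric difference of $[0,x]$ and $[0,x']$ is covered by at most $2d$ slabs. The count $\mathcal N$ in a slab satisfies $E\mathcal N\le1$ and $Ee^{\mathcal N}\le e^{e-1}$. A union bound proves the first claim.

The Gaussian increments have variance at most $dn|x-x'|_\infty$. By Dudley's entropy bound there is a continuous version, whose oscillation on a cube of side $2/n$ has mean at most $C$. By the Borell–Tsirelson inequality, this oscillation has a sub-Gaussian tail with constant $C$. Take a union bound over $O(n^d)$ overlapping cubes. $\square$

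**Proof of Theorem 1.** For $x\in(-\infty,\infty]$, write $f_{t,x}$, $Y(t,x)$ and $Z(t,x)$ for the objects corresponding to $\phi=1_{(-\infty,x]}$. Then
$$f_{t,x}=1\{T\le t,\ T+\sigma\le t+x\}=1\{T+(\sigma-x)^+\le t\},\tag{7}$$
and $f_{t,\phi}=\int f_{t,x}\,\beta_\phi(dx)$.

*Regularity.* Let $H$ be the distribution function of $T+\sigma$ under $\nu/n$. Both $\Lambda$ and $H$ are $\Theta$-Lipschitz, whatever $G$ is. So $(\Lambda(T),H(T+\sigma))$ has uniform marginals. Almost surely, $Y(t,x)$ is the corresponding field of Lemma 9 evaluated at
$$\iota(t,x)=(\Lambda(t),H(t+x)).$$
Define $Z(t,x)$ in the same way from the continuous Gaussian field, and take the version $Z_t(\phi)=\int Z(t,x)\,\beta_\phi(dx)$.

Put $\Delta=Y-Z$. Under any coupling, Lemma 9 gives
$$\omega:=\sup\big\{|\Delta(t,x)-\Delta(t',x')|:\ |\iota(t,x)-\iota(t',x')|_\infty\le1/n\big\}\prec1.\tag{8}$$

*A dictionary for (a).* Take $J=(-\infty,\infty]$ with the measure $q$, and let $w=1$ and $c(\sigma,x)=(\sigma-x)^+$. By (7), $f_{t,\phi}$ has the form (4) with $y\equiv t$ and $a=d\beta_\phi/dq$. Its cost is at most $\|\phi\|_q$.

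*A dictionary for (b).* Choose at most $(n+1)^2$ points $(t_l,x_l)$ whose images form a $1/n$-net of the image of $\iota$. The $x_l$ cut $[0,\infty)$ into consecutive intervals, so that each set $\{\sigma\le x_l\}$ is a union of initial ones. Add empty intervals to make their number $2^p$, with $p\le C\log n$.

Consider the dyadic blocks $I$ of consecutive intervals. Each $\sigma$ lies in $p+1$ blocks. Each of the sets $\{\sigma\le x_l\}$ and $\{\sigma>x_l\}$ is a disjoint union of at most $p+1$ blocks. This is the usual dyadic factorization from discrepancy theory; see [MNT].

Let $J$ consist of the pairs $(I,i)$ with $i\in\{0,1\}$, with counting measure. Set $w=1_I(\sigma)/\sqrt{2p+2}$ and $c=i\sigma$. We have
$$f_{t,x}=1\{\sigma\le x\}1\{T\le t\}+1\{\sigma>x\}1\{T+\sigma\le t+x\},$$
where the second term vanishes if $x=\infty$. Thus $f_{t_l,x_l}$ has the form (4), with $a=\sqrt{2p+2}$ on at most $2p+2$ indices and $a=0$ elsewhere. Its cost is at most $2p+2\le C\log n$.

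*Conclusion.* Take the disjoint union of the two dictionaries and divide $w$ by $\sqrt2$. This multiplies costs by at most $\sqrt2$. Use the coupling given by Proposition 8.

For (b), a union bound and (8) give
$$\sup_{t,\ \|\phi\|_{BV}\le1}|\Delta_t(\phi)|\le\sup_{t,x}|\Delta(t,x)|\le\max_l|\Delta(t_l,x_l)|+\omega\prec\log n .$$

For (a), take a grid in $[0,1]$ of mesh at most $1/(\Theta n)$, with at most $Cn$ points. The maximum of $|\Delta_t(\phi)|$ over the grid is $\prec\|\phi\|_q$. If $|t-t'|\le1/(\Theta n)$, then $|\iota(t,x)-\iota(t',x)|_\infty\le1/n$ for every $x$, and therefore
$$|\Delta_t(\phi)-\Delta_{t'}(\phi)|\le\|\phi\|_{BV}\,\omega\le\|\phi\|_q\,\omega .$$
Together with (8), this proves (a). $\square$

## 5. Optimality

The following is a version of the classical Bártfai and Erdős–Rényi argument: on windows of length about $n^{-1}\log n$, Poisson increments have heavier upper tails than Gaussian ones.

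**Proof of Theorem 2.** In this proof, constants may depend on $\phi$ and $G$.

After multiplying $\phi$ by a constant, choose $x_0\in\operatorname{supp}G$ and $\rho\in(0,1]$ such that $\phi$ is Lipschitz and at least 1 on $[x_0-2\rho,x_0+2\rho]$. Call a customer *good* if $|\sigma-x_0|\le\rho$. This event has positive probability under $G$.

Fix a small $\epsilon>0$, and put
$$h=\epsilon n^{-1}\log n,\qquad k=\lceil\epsilon^{1/4}\log n\rceil .$$
Consider $\lfloor\rho/h\rfloor$ disjoint windows $(t,t+h]\subset[0,\rho]$. By (7), $f_{t+h,x}-f_{t,x}$ is the indicator of a set of $\nu$-measure at most $\Theta nh$. By Minkowski's inequality,
$$\|f_{t+h,\phi}-f_{t,\phi}\|_{L^1(\nu)}+\|f_{t+h,\phi}-f_{t,\phi}\|_{L^2(\nu)}^2\le C\epsilon\log n.\tag{9}$$
A Gaussian union bound now shows that, with probability tending to 1, all increments of $Z(\phi)$ over these windows have absolute value at most $C\sqrt\epsilon\log n$.

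The numbers of good arrivals in the windows are independent Poisson variables. Their means lie in $[c_1\epsilon\log n,\Theta\epsilon\log n]$ for some $c_1>0$. Each equals $k$ with probability at least
$$n^{-\Theta\epsilon}\,(c_1\epsilon\log n/k)^k\ge n^{-1/2}$$
for small $\epsilon$ and large $n$, since $\epsilon^{1/4}\log(1/\epsilon)\to0$ as $\epsilon\to0$. The number of windows is of order $n/\log n$. So, with probability tending to 1, some window has at least $k$ good arrivals. Select the first such window.

Up to time $\rho$, the residual times of good customers stay in $[x_0-2\rho,x_0+\rho]$. The increment of $Y(\phi)$ over the selected window has four parts.

- The new good customers contribute at least $k$.
- The earlier good customers contribute at least $-Cnh$, on the event that there are at most $2n$ customers in total. This event has probability tending to 1.
- The centering of the good customers contributes at least $-C\epsilon\log n$, by (9).
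- The other customers are independent of the selected window. By (9) and Chebyshev's inequality, their centered contribution is $o_P(\log n)$.

Hence, with probability tending to 1,
$$2\sup_t|Y_t(\phi)-Z_t(\phi)|\ge(\epsilon^{1/4}-C\sqrt\epsilon)\log n .$$
Every event used above concerns $N$ alone or $W$ alone, so this holds for all couplings. Taking $\epsilon$ small completes the proof. $\square$

**Proof of Corollary 3.** Apply Theorem 1 with $q$ the average of $\delta_0$, $\delta_\infty$ and the standard Cauchy law.

For $\phi=1_{(0,\infty)}$ we have $\beta_\phi=\delta_\infty-\delta_0$, so $\|\phi\|_q=\sqrt6$.

For $\phi\in\mathcal S$ we have $\beta_\phi=-\phi'dx$, so $\|\phi\|_q^2=3\pi\int(1+x^2)\phi'(x)^2dx$. The Hermite recurrence relations give $\|h_k\|_q\le C(k+1)$. For $p\ge2$, Minkowski's inequality yields
$$\Big\|\sup_t\|\Delta_t\|_{-2}\Big\|_{L^p}^2\le\sum_k(k+1)^{-4}\Big\|\sup_t|\Delta_t(h_k)|\Big\|_{L^p}^2\le C(\log n+p)^2 .$$

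So in both cases the error is $\prec1$. This gives the Wasserstein upper bounds, and taking $z=\log n$ gives the Prokhorov upper bound. The Skorokhod metric is dominated by the uniform one.

The lower bounds follow from Theorem 2. In the first case use $\phi=h_0$, which is everywhere positive, and $\|\zeta\|_{-2}\ge|\zeta(h_0)|$. In the second case use a point $x_0>0$ of the support of $G$. $\square$

## 6. Independent vectors and empirical processes

**Proof of Theorem 4.** Realize $X_i$ as a Borel function of $B_i(1)$, where the $B_i$ are independent Brownian motions. The martingale $E[X_i\mid B_i(r),\,r\le t]$ is continuous and stays in the unit ball.

Time-change it by the inverse of $e^{-1}$ times the trace of its bracket, stopping at $t=1$. A continuous martingale is constant on the intervals where its bracket is constant, so the time change preserves continuity [RY, Chapter V, §1]. We obtain independent continuous martingales $M^i$ and finite stopping times $\zeta_i$ with
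$$M^i_0=EX_i,\qquad M^i_\tau=X_i\ \text{ for }\tau\ge\zeta_i,\qquad\operatorname{tr}\langle M^i\rangle_\tau=e\,(\tau\wedge\zeta_i).$$
The bracket of $M^i$ therefore has a predictable density satisfying $0\preceq A^i_\tau\preceq e\,1\{\tau\le\zeta_i\}I$.

Let $(\mathcal F_\tau)$ be the join of the independent time-changed filtrations. Then
$$e\,E[(\zeta_i-\tau)^+\mid\mathcal F_\tau]=E[|X_i|^2\mid\mathcal F_\tau]-|M^i_\tau|^2\le1 .$$
Markov's inequality gives $P(\zeta_i\ge\tau+1\mid\mathcal F_\tau)\le e^{-1}$, and iteration gives $P(\zeta_i\ge\tau+k\mid\mathcal F_\tau)\le e^{-k}$.

Consequently $E[A^i_\tau\mid\mathcal F_{\tau-k}]\preceq e^{1-k}I$. These matrices are independent given $\mathcal F_{\tau-k-1}$. So $M=\sum_i(M^i-M^i_0)$ satisfies (H) with $K_\tau=eI$. Proposition 7 with $L=\lceil\log n\rceil$ gives $|u\cdot(M_L-\widehat M_L)|\prec|u|$.

Finally, $P(\zeta_i>L)\le1/n$. The count $\mathcal N=\#\{i:\zeta_i>L\}$ thus satisfies $Ee^{\mathcal N}\le e^{e-1}$, and $|S-M_L|\le2\mathcal N\prec1$. The covariance of $S-M_L$ has trace at most 4. Adding to $\widehat M_L$ an independent centered Gaussian vector with this covariance produces $\widehat S$. $\square$

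**Proof of Corollary 5.** A vector of law $\mathsf P$ can be written as $(F_1^{-1}(U_1),\dots,F_d^{-1}(U_d))$, where the $F_j$ are its marginal distribution functions and $U$ has uniform marginals. It lies in $(-\infty,x]$ exactly when $U_j\le F_j(x_j)$ for all $j$. We may therefore assume that $\mathsf P$ has uniform marginals.

Let $p=\lceil\log_2n\rceil$ and $D=(p+1)^d$. Consider the boxes $R$ whose sides are half-open dyadic intervals of length at least $2^{-p}$. Each point of $(0,1]^d$ lies in $D$ such boxes. Each orthant with corner on the grid of mesh $2^{-p}$ is, up to a null set, a disjoint union of at most $D$ boxes.

Hence $w(U)=D^{-1/2}(1_R(U))_R$ is a unit vector, and the indicator of each grid orthant equals $u\cdot w(U)$ for some $u$ with $|u|\le D$.

For an $n$-sample, apply Theorem 4 to the vectors $w(U^{(i)})$, and extend the Gaussian vector to the whole field by gluing. For a Poisson process, apply Proposition 8 with marks $U$, this $w$, $\lambda=1$, $c=0$ and $y=1$.

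In either case the error at each of the $O(n^d)$ grid points is $\prec D$. A union bound and Lemma 9 finish the proof. $\square$
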